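\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\labelenumi}{\alph{enumi})}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\rem}{\medskip\noindent{\it Remark. }}

\title[Geisser's decomposition of Parshin's conjecture]
{A short proof of Geisser's decomposition of Parshin's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Parshin's conjecture predicts that the higher $K$-groups of a smooth
projective scheme $X$ over a finite field are torsion. Its part $P(n)$
concerning cycles of dimension $n$ asks that the groups
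$H^c_i(X)=CH_n(X,i-2n)_\Q$ vanish for $i\neq 2n$. Assuming resolution of
singularities, Geisser \cite[Thm.~3.5]{revisited} proved that
$$P(n)\iff A(n),\ B(n)\text{ and }C(n).$$
The three conjectures on the right can be phrased in terms of the map
$\pi:H^c\to H^W$ to weight homology. They require, for every finitely
generated field $K$ of transcendence degree $d$, that
\begin{itemize}
\item[$A(n)$:] $H_i^c(K)=0$ for $i\neq d+n$;
\item[$B(n)$:] $\pi:H^c_{d+n}(K)\to H^W_{d+n}(K)$ is bijective;
\item[$C(n)$:] $H_i^W(K)=0$ for $i\neq d+n$.
\end{itemize}
Each has equivalent forms for all schemes and for smooth projective schemes.
Geisser obtains these by three separate inductions on niveau spectral
sequences, supported by a fourth induction with blow-ups, and then deduces
the three conjectures from $P(n)$ one after another.

We give a proof which treats the three conjectures at once. Conjecture $P(n)$
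means that $\pi$ is bijective on smooth projective schemes. By the five lemma
and induction on the dimension, this holds exactly when $\pi$ is bijective
on fields. But $H_*^c(K)$ lives in degrees $\geq d+n$, and $H_*^W(K)$ in
degrees $\leq d+n$. Bijectivity above, in, and below degree $d+n$ is
therefore $A(n)$, $B(n)$, and $C(n)$, respectively.

The induction is carried out once, in Lemma \ref{key}. The same lemma gives
the bound on $H_*^W(K)$ and the equivalence of all the forms of the three
conjectures, so that no result of \cite{revisited} is assumed. It also allows
a field to be replaced by a finite extension. As a consequence,
\emph{the theorem and all the equivalences hold without resolution of
singularities}. This covers the steps which, according to the remark following
\cite[Thm.~3.5]{revisited}, would still need smooth projective models even if
weight complexes were constructed by alterations.

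D\'evissage by localization and alterations is a standard method; for its use
in connection with $A(n)$ see Geisser \cite{tate}, and compare Barwick--Nardin
\cite{bn}. The work closest to ours is Geisser's sequel \cite{compact}. Still
under resolution of singularities, it notes that $P(n)$ amounts to
bijectivity of $\pi$ on all schemes, and it passes between schemes and fields
for a cohomological analogue of $\pi$. Bondarko \cite[\S 8.3]{dg} showed that
the full conjecture of Parshin holds if and only if his weight complex
functor is an equivalence. We use that functor, as Kelly--Saito \cite{ks} do,
to define weight homology in the absence of resolution of singularities; it
is not needed in Geisser's original setting. What we add is the
observation that the whole decomposition follows from a single lemma.

\section{Homology theories}
Let $k$ be a perfect field. Schemes are separated and of finite type over
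$k$, and $X_{(s)}$ is the set of points of $X$ whose closure has dimension
$s$. Fields are finitely generated over $k$, and $\dim K$ is the
transcendence degree.

We use the formalism of Bloch--Ogus \cite{bo} and Jannsen--Saito \cite{js}.
A \emph{homology theory} $H$ assigns to each scheme $X$ vector spaces
$H_i(X)$ over $\Q$, $i\in\Z$, covariant for closed immersions and
contravariant for open immersions, together with exact sequences
$$\cdots\to H_i(Z)\to H_i(X)\to H_i(X-Z)\xrightarrow{\partial}
H_{i-1}(Z)\to\cdots$$
for $Z\subseteq X$ closed. These are natural for inclusions
$(Y,T)\subseteq (X,Z)$ of closed pairs, the map on third terms being
$H_i(Y-T)\to H_i(Y-Z)\to H_i(X-Z)$. In particular $H(\emptyset)=0$ and
$H(X_{\rm red})=H(X)$. A morphism of theories is a family of maps respecting
all of this structure.

For a field $K$, let $H_i(K)$ be the colimit of $H_i(U)$ over the non-empty
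open subsets $U$ of a model of $K$. If $\eta$ is a generic point of $X$, the
filtered colimit over the closed subsets $Z\not\ni\eta$ gives an exact sequence
\begin{equation}\label{generic}
\cdots\to\colim_Z H_i(Z)\to H_i(X)\to H_i(k(\eta))\to
\colim_Z H_{i-1}(Z)\to\cdots .
\end{equation}

Let $\varphi:H\to H'$ be a morphism. We call $\varphi$ \emph{admissible} if
for every field $K$ there is a connected smooth projective $X$ of dimension
$\dim K$ such that the graded map $\varphi(K)$ is a retract of
$\varphi(k(X))$. Under resolution of singularities every morphism is
admissible, as we can take $k(X)=K$. In general, $K$ has a finite extension
with a smooth projective model by de Jong's theorem \cite[Thm.~4.1]{dejong}.
So it suffices that $\varphi(K)$ be a retract of $\varphi(L)$ whenever $L/K$
is finite.

We call $\varphi$ \emph{$i$-acyclic} at a scheme or field if, on that scheme
or field, $\varphi_i$ is injective and $\varphi_{i+1}$ is surjective. This
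property passes to retracts and filtered colimits. For $H'=0$ it says that
$H_i$ vanishes.

\begin{lemma}\label{key}
Let $\varphi$ be admissible and $m\in\Z\cup\{-\infty\}$. Then the following
conditions are equivalent:
\begin{enumerate}
\item $\varphi$ is $i$-acyclic at every scheme $X$, for all $i>\dim X+m$.
\item $\varphi$ is $i$-acyclic at every field $K$, for all $i>\dim K+m$.
\item For each connected smooth projective $X$ and each $i>\dim X+m$,
$\varphi$ is $i$-acyclic at $X$ or at $k(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two halves of the five lemma, applied to \eqref{generic}, show:
\begin{itemize}
\item[(i)] if $\varphi$ is $i$-acyclic at $k(\eta)$ and at all $Z$, then it
is $i$-acyclic at $X$;
\item[(ii)] if $\varphi$ is $i$-acyclic at $X$ and $(i-1)$-acyclic at all
$Z$, then it is $i$-acyclic at $k(\eta)$.
\end{itemize}

\noindent b) $\Rightarrow$ a) follows from (i) by noetherian induction. For
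a given $X$, this uses only fields of dimension at most $\dim X$.

\noindent a) $\Rightarrow$ c) is clear.

\noindent c) $\Rightarrow$ b): We argue by induction on $d=\dim K$. By
admissibility we may assume that $K=k(X)$ with $X$ connected, smooth and
projective. Let $i>d+m$. By c) we may assume that $\varphi$ is $i$-acyclic at
$X$. A non-empty closed subset $Z\neq X$ has dimension less than $d$, so that
$i-1>\dim Z+m$. By the induction hypothesis and the first step, $\varphi$ is
$(i-1)$-acyclic at $Z$. Now apply (ii).
\end{proof}

Taking $m=-\infty$, we get:

\begin{corollary}\label{iso}
For an admissible morphism, bijectivity on all schemes, on all fields, and on
all smooth projective schemes are equivalent.
\end{corollary}

The rest of this section recalls the edge maps of the niveau spectral
sequence. They occur only in the alternative forms of the three conjectures.
Fix an integer $n$, and let $H_i(X_{\leq s})$ be the colimit of $H_i(Y)$ over
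the closed $Y\subseteq X$ of dimension at most $s$. Localization gives exact
sequences
\begin{equation}\label{couple}
\to H_i(X_{\leq s-1})\to H_i(X_{\leq s})\xrightarrow{\rho}
\bigoplus_{x\in X_{(s)}}H_i(k(x))\xrightarrow{\partial}
H_{i-1}(X_{\leq s-1})\to .
\end{equation}
The groups $C_s(X)=\bigoplus_{x\in X_{(s)}}H_{s+n}(k(x))$ form a complex with
differential $\rho\partial$, whose $s$th homology is denoted by
$\tilde H_{s+n}(X)$. The short exact sequences
$0\to C(Z)\to C(X)\to C(X-Z)\to0$ make $\tilde H$ a homology theory.
Shrinking a model of $K$ removes every point but the generic one, hence
\begin{equation}\label{tilde}
\tilde H_i(K)=\begin{cases}H_i(K)&i=\dim K+n;\\ 0&\text{otherwise.}\end{cases}
\end{equation}
For $i=s+n$, push-forward and $\rho$ induce maps
$$H_i(X)\xleftarrow{\ \iota\ }H_i(X_{\leq s})
\xrightarrow{\ \bar\rho\ }\tilde H_i(X).$$
The next lemma is well known, compare \cite[Prop.~2.9]{js}; its proof is
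that of the comparison of singular and cellular homology.

\begin{lemma}\label{edge}
a) If $H_i(K)=0$ for all $K$ and $i<\dim K+n$, then $\iota$ is surjective, and
$\alpha\iota=\bar\rho$ defines a morphism $\alpha:H\to\tilde H$.

b) If $H_i(K)=0$ for all $K$ and $i>\dim K+n$, then $\bar\rho$ is surjective,
and $\gamma\bar\rho=\iota$ defines a morphism $\gamma:\tilde H\to H$. On $X$,
the map $\gamma_i$ is injective for $i\geq\dim X+n-1$.
\end{lemma}

\begin{proof}
Let $i=s+n$, and let $N=\partial C_{s+1}(X)$ be the kernel of
$H_i(X_{\leq s})\to H_i(X_{\leq s+1})$. Both $\iota$ and $\bar\rho$ kill $N$.
In case a), \eqref{couple} shows that
$H_i(X_{\leq r-1})\to H_i(X_{\leq r})$ is surjective for $r>s$ and injective
for $r>s+1$. So $\iota$ is surjective with kernel $N$. In case b),
\eqref{couple} shows that $H_j(X_{\leq r})=0$ for $j>r+n$, so that
$\rho:H_{r+n}(X_{\leq r})\to C_r(X)$ is injective for all $r$. Hence
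$\ker\rho\partial=\ker\partial=\im\rho$, and $\bar\rho$ is surjective with
kernel $N$. If $s+1\geq\dim X$, then also $\ker\iota=N$, and $\gamma_i$ is
injective.

Both $\iota$ and $\bar\rho$ commute with push-forward and restriction. As to
boundaries, let $a\in H_i(V)$ with $V$ closed in $X-Z$ of dimension at most
$s$, and let $\bar V$ be the closure in $X$. Then $T=\bar V-V\subseteq Z$ has
dimension at most $s-1$, and naturality of $\partial$ shows that
$b=\partial a\in H_{i-1}(T)$ satisfies $\partial\iota a=\iota b$ and
$\partial\bar\rho a=\bar\rho b$. Thus $\alpha$ and $\gamma$ are morphisms.
\end{proof}

On a field $K$, both $\alpha$ and $\gamma$ are by construction the identity
of \eqref{tilde} in degree $\dim K+n$, and zero in all other degrees.

\section{Parshin's conjecture}
From now on $k=\F_q$, and $n\in\Z$ is fixed. We write
$$H^c_i(X)=H_i^c(X,\Q(n))=CH_n(X,i-2n)_\Q,$$
where $CH_n(X,j)$ is Bloch's higher Chow group, formed with cycles of
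dimension $n+j$ on $X\times\Delta^j$ \cite{bloch}. This is a homology theory
by the localization theorem \cite{moving,levine}. It vanishes if $i<2n$ or
$\dim X<n$. For a field $K$ of dimension $d$, classes in $H_i^c(K)$ are
represented by cycles of codimension $d-n$ on $\Delta_K^{i-2n}$, whence
\begin{equation}\label{lower}
H_i^c(K)=0\quad\text{for } i<\dim K+n.
\end{equation}
Lemma \ref{edge} therefore provides $\alpha:H^c\to\tilde H^c$. For a finite
extension $L/K$, pull-back followed by push-forward is multiplication by
$[L:K]$. So $H^c(K)$ is a retract of $H^c(L)$, and the morphisms $H^c\to0$
and $\alpha$ are admissible.

\medskip
\noindent{\bf Conjecture $P(n)$:}
{\it If $X$ is smooth and projective over $\F_q$, then $H_i^c(X)=0$ for
$i\neq2n$.}
\medskip

Conjecture $A(n)$ is any of the conditions in the next proposition.

\begin{proposition}\label{A}
The following conditions are equivalent:
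\begin{enumerate}
\item $\alpha:H_i^c(X)\to\tilde H_i^c(X)$ is bijective for all $X$ and $i$.
\item $H_i^c(K)=0$ for all fields $K$ and $i\neq\dim K+n$.
\item $H_i^c(X)=0$ for all smooth projective $X$ and $i>\dim X+n$.
\item $H_i^c(U)=0$ for all smooth affine $U$ and $i>\dim U+n$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) $\Leftrightarrow$ b) is Corollary \ref{iso} for $\alpha$. In view of
\eqref{lower}, Lemma \ref{key} for $H^c\to0$ and $m=n$ gives
c) $\Rightarrow$ b) $\Rightarrow$ c), d). Finally d) $\Rightarrow$ b),
because the smooth affine open subsets of a model are cofinal.
\end{proof}

\section{Weight homology}
Weight homology $H_i^W(X)=H_i^W(X,\Q(n))$ is obtained by applying
$CH_n(-)_\Q$ to the weight complex of $X$ and taking homology in degree
$i-2n$. We need only the following features of its construction.
\begin{itemize}
\item[(W1)] $H^W$ is a homology theory, with a morphism $\pi:H^c\to H^W$.
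\item[(W2)] If $X$ is smooth and projective, then $H_i^W(X)=0$ for
$i\neq2n$, and $\pi_{2n}$ is bijective on $X$.
\item[(W3)] $\pi$ is admissible.
\end{itemize}
Under resolution of singularities, $H^W$ and $\pi$ are defined in
\cite[\S3]{revisited} by the constructions of Gillet--Soul\'e \cite{gs} and
Jannsen \cite{jannsen}. Then (W1) is part of the construction, (W2) holds
because a smooth projective scheme is its own weight complex, and (W3) is
automatic.

Without resolution of singularities, we define $H^W$ and $\pi$ in Voevodsky's
category $DM_{gm}$ of geometric motives with rational coefficients. Every
scheme has a motive with compact support $M^c(X)\in DM_{gm}$, given by the
presheaf of cycles $z_{equi}(X,0)$ and equal to $M(X)$ if $X$ is proper.
There are natural distinguished triangles $M^c(Z)\to M^c(X)\to M^c(X-Z)$, and
the resulting homology theory $\Hom(\Q(n)[i],M^c(X))$ is $H^c_i(X)$. See
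\cite[\S4.1, \S4.2]{voevodsky}, and \cite[Ch.~5]{kelly} for the removal of
resolution of singularities. By \cite[\S3.2]{bondarko} there is an exact
functor $t$ from $DM_{gm}$ to the bounded homotopy category of Chow motives,
which restricts on Chow motives to the inclusion in degree zero. Let $\pi$ be
the map induced by $t$,
$$\pi:\Hom\big(\Q(n)[i],M^c(X)\big)\longrightarrow
\Hom\big(t\Q(n)[i],tM^c(X)\big)=:H_i^W(X).$$
These are the weight homology groups of Gillet--Soul\'e by \cite[\S3.1]{ks}.
Exactness of $t$ gives (W1), and (W2) holds because $\Q(n)[2n]$ and $M(X)$
are Chow motives. For (W3), spread out a finite extension $L/K$ to a finite
flat map $f:V\to U$. Pull-back and push-forward of cycles give maps
$M^c(U)\to M^c(V)\to M^c(U)$ with composition $[L:K]$, compatible with
shrinking $U$. In the colimit, they exhibit $\pi(K)$ as a retract of
$\pi(L)$.

Everything below applies to either construction.

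\begin{lemma}\label{upper}
For every field $K$ and $i>\dim K+n$, we have $H_i^W(K)=0$.
\end{lemma}

\begin{proof}
If $X$ is smooth and projective and $H_i^W(X)\neq0$, then (W2) forces $i=2n$
and $n\leq\dim X$, so $i\leq\dim X+n$. Apply Lemma \ref{key} with $m=n$ to
$H^W\to0$, which is admissible by (W3).
\end{proof}

Lemma \ref{edge} now provides $\gamma:\tilde H^W\to H^W$, and $\pi$ induces
$\beta:\tilde H^c\to\tilde H^W$. Both are admissible by (W3) and
\eqref{tilde}. Since $\iota$ is surjective for $H^c$ and
$\gamma\beta\alpha\iota=\gamma\beta\bar\rho=\gamma\bar\rho\pi=\iota\pi
=\pi\iota$, we have
\begin{equation}\label{factor}
\pi=\gamma\beta\alpha .
\end{equation}
(Thus the square formed by these maps does commute, although it is called
non-commutative in \cite{revisited}.)

Conjecture $B(n)$ is any of the conditions in the next proposition.

\begin{proposition}\label{B}
The following conditions are equivalent:
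\begin{enumerate}
\item $\beta:\tilde H_i^c(X)\to\tilde H_i^W(X)$ is bijective for all $X$
and $i$.
\item $\pi:H^c_{d+n}(K)\to H^W_{d+n}(K)$ is bijective for all fields $K$,
where $d=\dim K$.
\item $\tilde H_i^c(X)=0$ whenever $X$ is smooth and projective of dimension
$d$, $i\in\{d+n-1,d+n\}$, and $i>2n$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) $\Leftrightarrow$ b) is Corollary \ref{iso} for $\beta$.

\noindent a) $\Rightarrow$ c): By Lemma \ref{edge}b), $\gamma\beta$ embeds
$\tilde H_i^c(X)$ into $H_i^W(X)=0$.

\noindent c) $\Rightarrow$ a): We check condition c) of Lemma \ref{key} for
$\beta$ and $m=-\infty$. Let $X$ be connected, smooth and projective of
dimension $d$. For $i<d+n-1$, $\beta$ is $i$-acyclic at $k(X)$ by
\eqref{tilde}. For $i\geq d+n-1$, we use \eqref{factor} to see that it is
$i$-acyclic at $X$. The map $\beta_{i+1}$ is surjective because $\pi_{i+1}$
is surjective and $\gamma_{i+1}$ is injective. If $i>2n$, the source of
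$\beta_i$ vanishes, by c) or because $i>d+n$. If $i\leq2n$, then $\beta_i$ is
injective because $\pi_i$ is injective and $\alpha_i$ is surjective; the
latter follows from \eqref{couple}, as $H^c$ vanishes in dimensions less
than $n$.
\end{proof}

Conjecture $C(n)$ is any of the conditions in the next proposition.

\begin{proposition}\label{C}
The following conditions are equivalent:
\begin{enumerate}
\item $\gamma:\tilde H_i^W(X)\to H_i^W(X)$ is bijective for all $X$ and $i$.
\item $H_i^W(K)=0$ for all fields $K$ and $i\neq\dim K+n$.
\item For all smooth projective $X$, we have $\tilde H_i^W(X)=0$ for
$i\neq2n$, and $\gamma$ identifies $\tilde H_{2n}^W(X)$ with $CH_n(X)_\Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{tilde} and (W2), this is Corollary \ref{iso} for $\gamma$.
\end{proof}

\begin{theorem}\label{main}
For every finite field and every integer $n$, Conjecture $P(n)$ holds if and
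only if Conjectures $A(n)$, $B(n)$ and $C(n)$ all hold.
\end{theorem}

\begin{proof}
By (W2), $P(n)$ says that $\pi$ is bijective on smooth projective schemes.
By Corollary \ref{iso}, this is equivalent to the bijectivity of
$$\pi_i:H_i^c(K)\to H_i^W(K)$$
for all $K$ and $i$. Let $d=\dim K$. The source vanishes for $i<d+n$ by
\eqref{lower}, and the target vanishes for $i>d+n$ by Lemma \ref{upper}.
Hence bijectivity for $i>d+n$, for $i=d+n$, and for $i<d+n$ is condition b)
of $A(n)$, of $B(n)$, and of $C(n)$, respectively.
\end{proof}

\rem
With the conjectures in their form b), the theorem rests only on
Lemma \ref{key}, the vanishing \eqref{lower}, and (W1)--(W3). Neither the
groups $\tilde H$ nor the three propositions enter its proof.

\rem
The proof of Lemma \ref{key} never increases dimensions. The three
propositions and the theorem therefore also hold for schemes and fields of
dimension at most a given bound, again without resolution of singularities.

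\end{document}
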